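\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}

\newcommand\mypar[1]{\par\medskip\noindent\textbf{#1}}
\newcommand\As{\mathcal{A}}
\newcommand\Bs{\mathcal{B}}
\newcommand\Fs{\mathcal{F}}
\newcommand\lt{\ensuremath{\mathrm{LT}}\xspace}
\newcommand\sig{\ensuremath{\Sigma_1(<,+1)}\xspace}
\newcommand\bsig{\ensuremath{\mathcal{B}\Sigma_1(<,+1)}\xspace}
\newcommand\exptime{\textsc{Exptime}\xspace}
\newcommand\tp{\mathrm{tp}}
\newcommand\Tem{\mathrm{Tem}}
\newcommand\reach{\rightsquigarrow}
\let\le\leqslant
\let\ge\geqslant

\title[Separation by LT and dot-depth one tree languages]{Separation by Locally Testable and Dot-Depth One Tree Languages}
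\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two languages are separable by a class when some member of the class
includes the first and avoids the second. We study this problem for
regular languages of finite ranked trees. We first prove that
separability by a locally testable language is decidable, by computing
a bound on the depth of the neighborhoods that a separator has to
inspect. This answers a question of Place, van Rooijen and Zeitoun. We
then consider existential first-order logic with the child and
descendant relations, and its Boolean closure, which is the tree
analogue of dot-depth one. For both, we prove that separability is
\exptime-complete. In particular, membership in these two classes is
decidable, which extends Knast's decidability theorem from words to
trees.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

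\mypar{Context.} The standard test of our understanding of a class of
regular languages is the \emph{membership problem}: decide whether a
given regular language belongs to the class. Two of its classical
solutions on words concern classes that can speak about consecutive
positions. One is the class of locally testable languages, treated by
Brzozowski and Simon~\cite{BS73} and by McNaughton~\cite{McN74}. The
other is dot-depth one, treated by Knast~\cite{Kna83}. It consists of
the Boolean combinations of existential first-order properties, with
order, successor and endpoints in the signature~\cite{Tho82}.

The \emph{separation problem} asks for more. Given two regular
languages, one has to decide whether some language of the class
includes the first and avoids the second. On words, the successor
relation is well understood for both problems, thanks to \emph{delay
theorems}~\cite{Str85,Ste01,PZ20}. These bound, in terms of the input,
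the length of the factors that it is useful to inspect.

\mypar{The separation problem on trees.} Place, van Rooijen and
Zeitoun~\cite{PvRZ14} proved such a bound by elementary pumping, and
derived separation algorithms for locally testable and locally
threshold testable word languages. They closed by asking about trees,
and named the lack of a delay theorem as the obstacle.

The word argument finds a loop inside every long factor, and repeats it
at all occurrences of this factor. In a tree, a portion of a branch
carries side subtrees, which extend beyond any fixed neighborhood.
Whether the portion can be repeated depends on these subtrees. Two
occurrences of the same neighborhood may therefore have no loop in
common. Moreover, a neighborhood has to be stretched along all its
branches, including those created by the stretching.

\mypar{Contributions.} We work with finite ranked trees, and input
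languages are given by nondeterministic automata. We prove three
results.
\begin{enumerate}
\item Separation by \emph{locally testable} (\lt) tree languages is
  decidable. More precisely, we prove a delay theorem: from the input,
  one can compute a number $K$ such that neighborhoods of depth $K$
  suffice whenever a separator exists (Theorem~\ref{thm:lt}). The
  problem is elementary and \exptime-hard.
\item Separation by \sig is \exptime-complete. This is existential
  first-order logic with the child and descendant relations. It defines
  the finite unions of tree patterns. Here too we describe a separator
  (Theorem~\ref{thm:sig}).
\item Separation by the Boolean closure \bsig, that is, by
  \emph{dot-depth one}, is \exptime-complete
  (Theorems~\ref{thm:bsig} and~\ref{thm:comp}).
\end{enumerate}
For the last two classes, we are not aware of an earlier algorithm even
for membership. The hardness of dot-depth one comes from the
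combination of branching and successor. Indeed, separation takes
polynomial time on words with successor~\cite{PZ22}, and on trees for
piecewise testable languages~\cite{GS16}.

For \lt, the main tool is a pumping lemma that stretches a neighborhood
in a single way for all its occurrences. Each occurrence absorbs the
stretching at its own place, and fills the new side branches in its own
way. The proof for \sig is independent of this one. It shows that
overlapping requirements on a tree can be checked separately, because a
cycle of the automaton leaves room to meet them one after the other.
Finally, \bsig reduces to \sig by a greatest fixpoint.

\mypar{Related work.} On trees, membership is decidable for \lt, by
Place and Segoufin~\cite{PS11} (see also Straubing~\cite{Str18}), and
for locally threshold testable languages, by Benedikt and
Segoufin~\cite{BS09}. Both proofs start from closure properties that a
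language of the class must have. The inputs of the separation problem
need not have them. Without the child relation, the Boolean closure of
existential logic gives the piecewise testable languages. Their
membership problem was solved by Boja\'nczyk, Segoufin and
Straubing~\cite{BSS12}, and their separation problem by
Goubault-Larrecq and Schmitz~\cite{GS16}. On the negative side,
separation of regular tree languages by deterministic tree-walking
automata is undecidable~\cite{Boj17}.

We borrow several ideas. The way we cut trees in
Section~\ref{sec:cut} adapts Krieger's marker lemma~\cite{Kri82}.
Well-quasi-orders and alternating chains were applied to separation
in~\cite{CMM13,GS16}. The clocked runs of Section~\ref{sec:sig}
resemble the breakpoint construction of Miyano and
Hayashi~\cite{MH84}, and they solve an unboundedness question of the
kind studied by Colcombet and L\"oding~\cite{CL10}. The fixpoint of
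Section~\ref{sec:bsig} is modeled on the one that Place and Zeitoun
use for words~\cite{PZ22}.

\mypar{Paper Outline.} Sections~\ref{sec:prelims}
and~\ref{sec:classes} fix the notation and define the classes.
Sections~\ref{sec:lt}, \ref{sec:sig} and~\ref{sec:bsig} characterize
separability by \lt, \sig and \bsig. The complexity bounds are in
Section~\ref{sec:comp}, and Section~\ref{sec:conc} lists some remaining
questions.

\section{Preliminaries}
\label{sec:prelims}

\noindent\textbf{Trees.} We fix a finite ranked alphabet $A$. Trees are
finite terms over $A$. Nodes are identified with their addresses, $|x|$
is the depth of the node $x$, and $t|_x$ is the subtree of $t$ at $x$.
Paths always go downward.

\mypar{Multicontexts and Types.} A \emph{multicontext} is a tree in
which some leaves may be \emph{holes}. Its \emph{depth} is the least
depth of a hole, and is infinite if there is no hole. A \emph{context}
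has exactly one hole. It is \emph{empty} if it is reduced to this hole.
The \emph{$k$-type} $\tp_k(t)$ of a tree $t$ is the multicontext
obtained by turning all nodes of depth $k$ into holes. The $k$-type of
a node $x$ is $\tp_k(t|_x)$.

A \emph{segment} is a multicontext with a distinguished hole, its
\emph{port}. The other holes are its \emph{side holes}. If $U$ is a
segment, $UV$ denotes the result of plugging $V$ into the port of $U$.

\mypar{Automata.} An \emph{automaton} $\As$ has a finite set $Q$ of
states and a set of transitions $q\to a(q_1,\dots,q_m)$, where $m$ is
the arity of $a$. A \emph{run} on a multicontext gives a state to every
node, holes included, and follows a transition at every node that is
not a hole. A tree \emph{has state $q$} if some run gives $q$ to its
root. For $F\subseteq Q$, we write $L(\As,F)$ for the set of trees that
have a state in $F$.

Throughout the paper, the input languages are $L_1=L(\As,F_1)$ and
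$L_2=L(\As,F_2)$, and $n=|Q|$. A single automaton suffices, by disjoint
union. We remove the states that no tree has. We say that $q$
\emph{reaches} $q'$, written $q\reach q'$, if some run on a context has
$q$ at the root and $q'$ at the hole. This is a preorder. In any run,
the state of a node reaches the states of its descendants.

\mypar{Separability.} A language $L$ \emph{separates} $L_1$ from $L_2$
if $L_1\subseteq L$ and $L\cap L_2=\varnothing$. If $L$ can be taken in
a class $\mathcal C$, then $L_1$ is \emph{$\mathcal C$-separable} from
$L_2$.

\mypar{Three Classical Theorems.} We use the following forms.

\smallskip\noindent\emph{Ramsey's theorem.} Let $M$ be a finite monoid
and $j\ge1$. Every long enough sequence of elements of $M$ contains $j$
consecutive nonempty blocks whose products are all the same idempotent.
The required length is an elementary function of $|M|$ and $j$.

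\smallskip\noindent\emph{Fine and Wilf's theorem~\cite{FW65}.} A word
of length at least $p+p'-1$ with periods $p$ and $p'$ has period
$\gcd(p,p')$.

\smallskip\noindent\emph{Kruskal's theorem~\cite{Kru60}.} Say that
$a(s_1,\dots,s_m)$ \emph{embeds} in $t$ if $t$ has a subtree
$a(t_1,\dots,t_m)$ such that each $s_i$ embeds in $t_i$. Over a finite
ranked alphabet, embedding is a well-quasi-order.

\section{Locally Testable and Dot-Depth One Languages}
\label{sec:classes}

\noindent\textbf{Locally Testable Languages.} We write $s\equiv_k t$ if
$\tp_k(s)=\tp_k(t)$ and the same $k$-types occur at the nodes of $s$
and of $t$. The class $\lt[k]$ consists of the unions of
$\equiv_k$-classes, and $\lt=\bigcup_k\lt[k]$. We write $[L]_k$ for the
union of the $\equiv_k$-classes that meet $L$.

\mypar{Existential Logic and Dot-Depth One.} We view a tree as a
structure with a unary predicate for each letter, a unary predicate for
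the root, the descendant relation, and the relations ``$y$ is the
$i$-th child of $x$''. A language is in \sig if it is defined by an
\emph{existential sentence} $\exists x_1\cdots\exists x_k\,\psi$, with
$\psi$ quantifier-free. This class is closed under finite unions and
intersections. Its Boolean closure is \bsig.

We write $s\preceq_k t$ if every existential sentence with $k$
variables that holds in $s$ holds in $t$. We write $s\approx_k t$ if
$s\preceq_k t\preceq_k s$. The equivalence $\approx_k$ has finite
index. Two languages are \bsig-separable if and only if, for some $k$,
no $\approx_k$-class meets both.

\mypar{Patterns.} A \emph{pattern} $\pi$ is a tree over $A\cup\{*\}$,
where $*$ is a new unary letter. Its \emph{size} is its number of
nodes. We write $\pi[u_1,\dots,u_m]$ for the tree obtained by replacing
its $m$ stars with contexts $u_1,\dots,u_m$, which may be empty. Such a
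tree \emph{matches} $\pi$.

\begin{fact}\label{fct:patterns}
A language is in \sig if and only if it is the set of trees matching
some pattern from a finite list. Moreover, for every $k$ there is $k'$
such that $s\preceq_k t$ whenever $t$ matches all patterns of size at
most $k'$ that $s$ matches.
\end{fact}

\begin{proof}
Matching a pattern is an existential property. Conversely, let $s$
satisfy an existential sentence with $k$ variables. Select the $k$
witnesses, their parents and the root, and close this set under closest
common ancestors. Then, for each child of a selected node whose subtree
has no selected node, select a leaf of this subtree. The unselected
nodes now form disjoint contexts. Replacing each by a star gives a
pattern matched by $s$, whose size is bounded in terms of $k$ and $A$.
In any tree matching it, the witnesses satisfy the same atomic formulas
as in $s$. Both statements follow.
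\end{proof}

We also regard a context as a tree over $A\cup\{\Box\}$, where the leaf
letter $\Box$ stands for the hole. The above definitions then apply to
contexts.

\begin{fact}\label{fct:compose}
Let $u\preceq_{k+2}v$ be two contexts, or two trees. If $t$ is obtained
from $s$ by replacing an occurrence of $u$ with $v$, then
$s\preceq_k t$.
\end{fact}

\begin{proof}
Take $k$ nodes of $s$. Those lying in $u$, together with the root and
the hole of $u$, can be mapped into $v$ so that atomic formulas and
their negations are preserved. Keep the others in place. The atomic
formulas involving these other nodes depend on $u$ only through the
positions of its root and hole, so they are preserved too.
\end{proof}

\section{Separation by Locally Testable Languages}
\label{sec:lt}

This section proves the delay theorem for \lt. As an intermediate step,
we use a criterion saying that a tree of $L_1$ and a tree of $L_2$ can
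be assembled from the same pieces.

\subsection{Grammars}

A \emph{grammar} has finitely many \emph{sorts} and finitely many
\emph{rules} $X\to P$. Here $X$ is a sort, and $P$ is a multicontext of
depth at least $1$ whose holes are labeled by sorts. A
\emph{derivation} of sort $X$ is a finite object consisting of a rule
$X\to P$ and, for each hole of $P$, a derivation of the sort of this
hole. Its \emph{value} is the tree obtained by plugging the values of
these derivations into $P$. A grammar is \emph{shared} by $L_1$ and
$L_2$ if it has two derivations of the same sort, each using every
rule, with values in $L_1$ and in $L_2$ respectively. It is
\emph{$k$-precise} if the sort of a derivation determines the $k$-type
of its value.

\begin{fact}\label{fct:precise}
If $L_1$ and $L_2$ share a $k$-precise grammar, then $t_1\equiv_k t_2$
for some $t_1\in L_1$ and $t_2\in L_2$.
\end{fact}

\begin{proof}
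In the value of a derivation, the $k$-type of a node is determined by
the rule that produced the node and by its position in this rule. The
$k$-type of the root is determined by the sort.
\end{proof}

A \emph{step} is a segment with exactly one node that is not a hole,
and whose side holes are labeled by sorts. A word of steps also denotes
the segment obtained by composing them. We write $w[Y]$ for the segment
$w$ with its port labeled by the sort $Y$. For $c\ge1$, a
\emph{$c$-grammar} is a grammar in which every sort is of one of three
kinds.
\begin{itemize}
\item A \emph{rigid} sort has a single rule.
\item A \emph{deep} sort $X$ comes with a multicontext $T_X$ of depth
  at least $c$. The right-hand side of each of its rules is $T_X$, with
  some labeling of the holes.
\item A \emph{cyclic} sort $Z_w$ is indexed by a nonempty word of steps
  $w=w_1\cdots w_p$. Each of its rules is either
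  $Z_w\to w_1[Z_{w_2\cdots w_pw_1}]$, or a \emph{final rule}
  $Z_w\to w^n[Y]$ for some sort $Y$.
\end{itemize}

\subsection{Separation Theorem for \texorpdfstring{\lt}{LT}}

\begin{thm}\label{thm:lt}
From $n$ and $A$, one can compute numbers $c$ and $K$, of elementary
size, such that the following conditions are equivalent:
\begin{enumerate}
\item\label{lt:a} $L_1$ and $L_2$ are \lt-separable.
\item\label{lt:b} $L_1$ and $L_2$ are $\lt[K]$-separable.
\item\label{lt:c} The language $[L_1]_K$ separates $L_1$ from $L_2$.
\item\label{lt:d} $L_1$ and $L_2$ share no $c$-grammar.
\end{enumerate}
\end{thm}

The implications
$\eqref{lt:c}\Rightarrow\eqref{lt:b}\Rightarrow\eqref{lt:a}$ are clear.
We first prove a pumping lemma, which provides $c$. We then prove
$\eqref{lt:a}\Rightarrow\eqref{lt:d}$, and finally
$\eqref{lt:d}\Rightarrow\eqref{lt:c}$, which provides $K$.

\subsection{Deepening a Multicontext}

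Let $\Bs$ be an automaton. A \emph{marking} $R$ of a multicontext gives
a set of states to each hole. An \emph{$R$-run} is a run $\rho$ such
that $\rho(h)\in R(h)$ for every hole $h$.

We say that a multicontext $T'$ \emph{simulates} $T$ if, for every
marking $R$ of $T$, there is a map $\sigma$ from the holes of $T'$ to
the holes of $T$ with the following property. For every $R$-run $\rho$
on $T$, there is an $(R\circ\sigma)$-run $\rho'$ on $T'$ such that
\begin{itemize}
\item $\rho$ and $\rho'$ have the same state at the root, and
\item every hole $h$ of $T$ has a preimage $h'$ under $\sigma$ with
  $\rho'(h')=\rho(h)$.
\end{itemize}
The order of quantifiers matters: $T'$ does not depend on $R$, and
$\sigma$ does not depend on $\rho$. Simulation is reflexive. It is also
transitive: apply the second simulation to the marking $R\circ\sigma$
and compose the two maps.

\begin{lem}\label{lem:deep}
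There is a computable, elementary function $c(m)\ge1$ with the
following property. If $\Bs$ has $m$ states, then every multicontext of
depth at least $c(m)$ is simulated, for every $k$, by a multicontext of
depth at least $k$.
\end{lem}

\begin{proof}
Let $M$ be the monoid of binary relations on the states of $\Bs$. A
segment whose side holes are marked defines an element of $M$, its
\emph{relation}: the set of pairs (root state, port state) of the runs
that respect the marking. For a family $\Fs$ of sets of states and a
segment $U$, let $\beta_\Fs(U)\subseteq M$ be the set of relations
obtained by marking the side holes of $U$ with members of $\Fs$. We
have $\beta_\Fs(UV)=\beta_\Fs(U)\beta_\Fs(V)$. Hence the tuple
$\beta=(\beta_\Fs)_\Fs$ is a morphism from segments to a finite monoid
$M'$, whose size depends only on $m$. Let $\ell$ be the Ramsey length
for $m$ blocks in $M$. Let $c(m)$ be the Ramsey length for $\ell$
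blocks in $M'$.

Let $T$ have depth at least $c(m)$. If $T$ has no hole, there is
nothing to prove. Otherwise, let $h_0$ be a hole of least depth.
Ramsey's theorem, applied along the branch to $h_0$, gives
\[
T=V\,U\,W,\qquad U=U_1\cdots U_\ell,
\]
where $W$ contains $h_0$, and the $U_i$ are segments with ports at
positive depth, all with the same idempotent image under $\beta$. We
claim that $T'=VUUW$ simulates $T$.

Let $R$ be a marking of $T$, and let $\Fs$ be its range. Apply Ramsey's
theorem to the relations of $U_1,\dots,U_\ell$ under $R$. We get
$U=XZY$ with $Z=Z_1\cdots Z_m$, where $X$, $Y$ and the $Z_j$ are
products of the $U_i$, and the $Z_j$ are nonempty products with the
same idempotent relation $e$. Then
\[
T'=V\,X\,Z\,(YX)\,Z\,Y\,W .
\]
Outside the factor $YX$ in parentheses, let $\sigma$ send every hole to
the hole of $T=VXZYW$ of which it is a copy. If $YX$ is a nonempty
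product, then $\beta_\Fs(YX)=\beta_\Fs(Z_1)$, and this set contains
$e$. So some marking of $YX$ by members of $\Fs$ has relation $e$. Let
$\sigma$ send each side hole of $YX$ to a hole of $T$ with the same
mark.

Now let $\rho$ be an $R$-run on $T$. Two of the $m+1$ boundaries of
$Z_1,\dots,Z_m$ have the same state $q$, so $(q,q)\in e$. Cut
$Z=Z'Z''$ at one of them. Then
\[
T'=V\,X\,Z'\,\bigl(Z''\,(YX)\,Z'\bigr)\,Z''\,Y\,W .
\]
Under the marking $R\circ\sigma$, the factor $Z''(YX)Z'$ has relation
$e$. It therefore has a run from $q$ to $q$ respecting this marking.
Inserting this run into $\rho$ gives $\rho'$, and every hole of $T$
survives with its state. This proves the claim.

In $T'$, the holes of $V$ and of the first copy of $U$ have the same
depth as in $T$. The holes of the second copy of $U$ and of $W$,
including $h_0$, are strictly deeper than in $T$. So $T'$ has no hole
above depth $|h_0|$, and fewer holes than $T$ at that depth. Iterating
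the construction makes the depth as large as we wish.
\end{proof}

From now on, we set $c=c\bigl(n(n+1)\bigr)$.

\subsection{\texorpdfstring{Implication
$\eqref{lt:a}\Rightarrow\eqref{lt:d}$ in
Theorem~\ref{thm:lt}}{From a shared grammar to inseparability}}

Assume that $L_1$ and $L_2$ share a $c$-grammar, with derivations $d_1$
and $d_2$. Given $k$, we construct a shared $k$-precise grammar. By
Fact~\ref{fct:precise}, this shows that they are not \lt-separable.

For $i=1,2$, fix a run on the value of $d_i$ with root state in $F_i$.
Every subderivation now has a sort and a state. A pair $(X,q)$ that
arises in this way is called \emph{available}. For each available pair,
choose a subderivation of least height with this sort and state. Call
the occurrence of its top rule the \emph{base occurrence} of the pair.
Every occurrence of a rule in $d_1$ or $d_2$ comes with a run on its
right-hand side, which gives an available pair to each hole.

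\mypar{The New Rules.} We keep the sorts. We replace each rule $r$ with
a rule $r'$ of the same sort, so that two properties hold.
\begin{enumerate}
\item[(P1)] For every occurrence of $r$, there is a run on the
  right-hand side of $r'$ with the same root state, in which all holes
  get available pairs. Moreover, there is an injection from the holes
  of $r$ to those of $r'$ that preserves sorts and states.
\item[(P2)] For every base occurrence of $r$, there is a run on the
  right-hand side of $r'$ with the same root state, in which every hole
  gets the pair of some hole of this occurrence.
\end{enumerate}

For a final rule $r=(Z_w\to w^n[Y])$, let
$r'=(Z_w\to w^{n+k\cdot n!}[Y])$. In any run on $w^n$, two of the $n+1$
boundaries have the same state. If they are $j$ copies of $w$ apart, we
repeat the part between them $k\cdot n!/j$ more times. This gives both
properties.

For a deep sort $X$, let $\Bs$ be the disjoint union of $n+1$ copies of
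$\As$: a main copy, and one copy for each $q\in Q$. By
Lemma~\ref{lem:deep}, some multicontext $T'_X$ of depth at least $k$
simulates $T_X$ for $\Bs$. Let $r$ be a rule of $X$, and let $Y_h$ be
the sort of the hole $h$ in $r$. We mark $h$ with the following states:
\begin{itemize}
\item in the main copy, all $q'$ such that $(Y_h,q')$ is available;
\item in copy $q$, when $(X,q)$ is available and its base occurrence is
  an occurrence of $r$, the state of $h$ in this occurrence.
\end{itemize}
Let $\sigma$ be the map that the simulation provides for this marking.
The rule $r'$ is $X\to T'_X$, where the hole $h'$ has sort
$Y_{\sigma(h')}$. A run of $\Bs$ stays in one copy. So the simulation
gives (P1) when applied to runs in the main copy, and (P2) when applied
to runs in the other copies.All remaining rules are unchanged, and satisfy both properties.

\mypar{The New Grammar is Shared.} For every available pair $(X,q)$,
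the new grammar has a derivation of sort $X$ whose value has state $q$.
This follows from (P2), by induction on the height of the chosen
subderivation. Call these derivations \emph{fillers}.

We transform $d_i$ from the leaves up. Replace each occurrence of $r$
with $r'$, using (P1). Put the transformed subderivations in the holes
given by the injection, and fillers in the other holes. The result has
the same sort as $d_i$, and its value is in $L_i$. It uses every new
rule, because $d_i$ uses every old one.

\mypar{The New Grammar is $k$-Precise.} We show by induction on
$j\le k$ that every sort determines the $j$-type of the values of its
derivations. This is trivial for $j=0$. For a deep sort, it holds
because $T'_X$ has depth at least $k$. For a rigid sort, the holes of
the only rule are at positive depth, so the induction hypothesis
applies. For a cyclic sort $Z_w$, every derivation begins with the
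first $k$ steps of the infinite word $www\cdots$. The port of this
segment is at depth $k$, and its side holes have fixed sorts and
positive depth. The induction hypothesis applies again.

\subsection{\texorpdfstring{Implication
$\eqref{lt:d}\Rightarrow\eqref{lt:c}$ in
Theorem~\ref{thm:lt}}{From equivalent trees to a shared grammar}}
\label{sec:cut}

We cut every tree into pieces that are rules of a $c$-grammar. The cuts
are defined locally, so that $\equiv_K$-equivalent trees yield the same
rules. Cutting at the depths divisible by $c$ would not have this
property.

\mypar{Periodicity.} Label the edge from a node $x$ to its $i$-th child
with the pair formed by $i$ and the $(c+1)$-type of $x$. Let $\Lambda$
be the finite set of these labels. A word over $\Lambda$ is
\emph{periodic} if it has a period at most $c$.

\begin{fact}\label{fct:overlap}
If two periodic factors of a word overlap in at least $2c-1$ letters,
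then they have the same least period, which is also a period of their
union.
\end{fact}

\begin{proof}
Let $p,p'$ be the least periods. By Fine and Wilf's theorem, the
overlap has period $\gcd(p,p')$. It contains a full period of each
factor, so both factors have this period too.
\end{proof}

A \emph{window} is a word of length $2c$ over $\Lambda$. Fix a linear
order on windows in which the nonperiodic ones come first. The
\emph{past} of a node of depth at least $4c$ is the word read on the
$4c$ edges above it. It has $2c+1$ occurrences of windows, one of which
is central.

A node $x$ is \emph{tame} if it has a past and this past is periodic.
In that case, let $p$ be the least period and let $w(x)$ be the word
formed by the last $p$ letters of the past. The \emph{continuation} of
$x$ is the longest path from $x$ labeled by a prefix of
$w(x)w(x)\cdots$. It is unique, because labels contain directions. By
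Fact~\ref{fct:overlap}, all its nodes are tame, and $w(\cdot)$ is
rotated by one letter at each edge. The same fact gives a converse:
\begin{equation}\label{eq:tame}
\text{a tame node at distance at most $2c$ below $x$ lies on the
continuation of $x$.}
\end{equation}

\mypar{Cut Nodes.} We single out three kinds of nodes.
\begin{itemize}
\item A \emph{cyclic node} is a tame node $x$ whose continuation has at
  least $n|w(x)|$ edges.
\item An \emph{exit} is a node that is not tame and has a tame parent.
\item A \emph{marker} is a node that has a past and satisfies two
  conditions. None of its $c$ nearest proper ancestors is tame. The
  central window of its past is nonperiodic, and is strictly smaller
  than the $2c$ others.
\end{itemize}
The \emph{deep nodes} are the root, the exits and the markers. None of
them is tame. The \emph{cut nodes} are the deep nodes and the cyclic
nodes. Set
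\[
\mu=|\Lambda|^{2c},\qquad g=nc+2c(\mu+5)+1,\qquad K=g+(n+6)c .
\]

\begin{lem}\label{lem:far}
There is no cut node at distance $1,\dots,c-1$ below a deep node.
\end{lem}

\begin{proof}
Let $x$ be a deep node. If $x$ is the root, note that all other cut
nodes have depth at least $4c$.

Otherwise, no node at distance at most $c$ below $x$ is tame. For an
exit, this follows from~\eqref{eq:tame} applied to its parent. For a
marker, the past of such a node contains the nonperiodic central window
of $x$. This excludes cyclic nodes and exits.

Suppose that $y$ is a marker at distance $1,\dots,c-1$ below $x$. If
$x$ is an exit, its tame parent is among the $c$ nearest proper
ancestors of $y$. If $x$ is a marker, each of the two central windows
is strictly smaller than the other. Both are impossible.
\end{proof}

\begin{lem}\label{lem:near}
Every path with $g$ nodes contains a cut node.
\end{lem}

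\begin{proof}
Suppose that it does not. If the path has a tame node $x$, then all
later nodes are tame, since there is no exit. By~\eqref{eq:tame}, they
lie on the continuation of $x$. As $x$ is not cyclic, it is among the
last $nc$ nodes. Remove these nodes. We are left with a path of
$2c(\mu+5)+1$ nodes, none of them tame.

The past of the middle node is not periodic. By Fact~\ref{fct:overlap},
it contains a nonperiodic window. Start from this window. As long as
possible, move to a strictly smaller window of the path, shifted by at
most $c$ positions. This stops after fewer than $\mu$ moves, at a
nonperiodic window. Any other window within $c$ positions is strictly
larger, since equality would make the window periodic. So the node at
distance $c$ below the end of this window is a marker. By the choice of
$g$, this node and its past lie on the path. This is a contradiction.
\end{proof}

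\mypar{The Grammar of a Tree.} The sort of a deep node is its $c$-type
$X$, and we take $T_X=X$. An edge label determines a step: the letter
is that of the parent, the port is in the direction of the edge, and
the side holes are labeled by the $c$-types of the other children. The
sort of a cyclic node $x$ is $Z_w$, where $w$ is the word of steps
determined by $w(x)$.

The \emph{piece} at a cut node $x$ is the multicontext that starts at
$x$ and has the next cut nodes as holes, labeled by their sorts. By
Lemma~\ref{lem:near}, all its nodes are within distance $g$ of $x$. We
turn pieces into rules.

If $x$ is deep with sort $X$, its piece begins with $T_X$, by
Lemma~\ref{lem:far}. Each node at distance $c$ below $x$ that is not a
cut node receives a rigid sort. The name of this sort, and the
right-hand side of its only rule, is the part of the piece starting at
this node. We obtain a rule $X\to T_X$ and some rigid rules.

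If $x$ is cyclic with sort $Z_w$, the children that leave its
continuation are exits, by~\eqref{eq:tame}. If the next node of the
continuation is cyclic, the piece is $w_1[Z_{w_2\cdots w_pw_1}]$.
Otherwise, the continuation has exactly $n|w|$ edges, and $x$ is its
only cut node. We give a rigid sort $Y$ to its last node, as above. We
obtain the final rule $Z_w\to w^n[Y]$ and a rigid rule.

Thus every tree is the value of a derivation in a $c$-grammar.

\mypar{Locality.} Whether a node is a cut node, and its sort, depend
only on its $(n+1)c$-type and on the labels of the $5c$ edges above it
(all the edges above it, if there are fewer). So the rules obtained at
a cut node $x$ depend only on the labels of these edges above $x$ and
on the $(g+(n+1)c)$-type of $x$. This information can be read in the
$K$-type of the ancestor at distance $5c$ above $x$, or in the $K$-type
of the root if $|x|<5c$.

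If $[L_1]_K$ is not a separator, there are $t_1\in L_1$ and
$t_2\in L_2$ with $t_1\equiv_K t_2$. Their derivations have the same
sort and use the same rules. These rules form a shared $c$-grammar.
This completes the proof of Theorem~\ref{thm:lt}.

\section{Separation by Existential Sentences}
\label{sec:sig}

A pattern can say that something occurs below a given grandchild of a
node. So we must compare neighborhoods together with what lies below
each of their nodes. We define a family of orders for this purpose, and
a criterion on $\As$.

\subsection{Orders and Clocked Runs}

For $k\ge1$, we define $s\sqsubseteq_k t$ by induction on $s$. It holds
if $\tp_k(s)=\tp_k(t)$ and, for every node $y$ of $s$ with
$1\le|y|\le k$, we have $s|_y\sqsubseteq_k t'$ for some subtree $t'$ of
$t|_y$. Let
\[
{\uparrow_k}L=\{t\mid s\sqsubseteq_k t\text{ for some }s\in L\}.
\]

\begin{lem}\label{lem:wqo}
For every language $L$ and every $k\ge1$, the language ${\uparrow_k}L$
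contains $L$ and is in \sig.
\end{lem}

\begin{proof}
Define a tree $\hat s$ whose letters are $k$-types. Its root is labeled
$\tp_k(s)$, and its children are the trees $\widehat{s|_y}$ for
$1\le|y|\le k$, in a fixed order. The subtrees of $\hat t$ are exactly
the trees $\widehat{t'}$, for $t'$ a subtree of $t$. So
$s\sqsubseteq_k t$ means that $\hat s$ and $\hat t$ have the same root
label, and that each child of $\hat s$ embeds in the corresponding
child of $\hat t$. By Kruskal's theorem, and since finite products of
well-quasi-orders are well-quasi-orders, so is $\sqsubseteq_k$. Hence
${\uparrow_k}L$ is a finite union of sets ${\uparrow_k}\{s\}$.
Unfolding the definition gives an existential sentence for each.
\end{proof}

A \emph{triple} is a tuple $(p,Y,O)$ with $p\in Q$ and
$Y,O\subseteq Q$, such that every state of $O$ reaches some state of
$Y$. One should think of $Y$ and $O$ as the current states of young and
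old partial runs. There are at most $N=n4^n$ triples. They are the
states of an automaton, which has a transition
\[
(p,Y,O)\to a\bigl((p_1,Y_1,O_1),\dots,(p_m,Y_m,O_m)\bigr)
\]
when the following conditions hold:
\begin{itemize}
\item $p\to a(p_1,\dots,p_m)$ is a transition of $\As$;
\item every $q\in Y$ has a transition $q\to a(q_1,\dots,q_m)$ with
  $q_i\in Y_i$ for all $i$;
\item every $q\in O$ has a transition $q\to a(q_1,\dots,q_m)$ with
  $q_i\in O_i$ for all $i$.
\end{itemize}
A \emph{tick} changes a triple $(p,Y,O)$ into any triple of the form
$(p,Y',Y)$. Thus the old runs are dropped and the young ones become
old.

A \emph{clocked run} on a tree gives each node an incoming and an
outgoing triple. They are related by a tick at the \emph{ticking}
nodes, and are equal at the others. The root does not tick. The
outgoing triple of each node and the incoming triples of its children
form a transition. The run is \emph{accepting} if the triple $(p,Y,O)$
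of the root satisfies $p\in F_1$ and $Y\cap F_2\ne\varnothing$. It is
\emph{$k$-spaced} if no node of depth less than $k$ ticks, and ticking
nodes on a common branch are at distance at least $k$. It is
\emph{regular} if the ticking nodes are those whose depth is a positive
multiple of $N$.

\subsection{Separation Theorem for \texorpdfstring{\sig}{Sigma1}}

\begin{thm}\label{thm:sig}
Let $N=n4^n$. The following conditions are equivalent:
\begin{enumerate}
\item\label{s:a} $L_1$ is \sig-separable from $L_2$.
\item\label{s:b} The language ${\uparrow_{2N}}L_1$ separates $L_1$ from
  $L_2$.
\item\label{s:c} No tree has an accepting regular clocked run.
\end{enumerate}
\end{thm}

Lemma~\ref{lem:wqo} gives $\eqref{s:b}\Rightarrow\eqref{s:a}$. The
other two implications use a relaxation of $\sqsubseteq_k$, in which
the larger tree is replaced by a state. We define it by induction on
$s$. A state $q$ is \emph{$k$-good} for $s$ if there is a run $\theta$
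on $\tp_k(s)$, with root state $q$, such that for every node $y$ of $s$
with $1\le|y|\le k$, the state $\theta(y)$ reaches a state that is
$k$-good for $s|_y$.

The requirements attached to different nodes $y$ are checked separately
here, whereas $s\sqsubseteq_k t$ asks one tree $t$ to meet them all.
Proposition~\ref{prop:rewind} below shows that this only costs a factor
of about $n$ in the parameter.

\subsection{\texorpdfstring{Implication
$\eqref{s:c}\Rightarrow\eqref{s:b}$ in
Theorem~\ref{thm:sig}}{From comparable trees to a clocked run}}

If $s\sqsubseteq_k t$ and $t$ has state $q$, then $q$ is $k$-good for
$s$. This follows by induction on $s$, taking for $\theta$ the
restriction of a run on $t$. So if~\eqref{s:b} fails, some state of
$F_2$ is $2N$-good for some $s\in L_1$.

For a node $x$ of $s$ and $j\le2N$, let $E_j(x)$ be the set of root
states of the runs on $\tp_j(s|_x)$ with the following property: the
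state of every node $y$, root and holes included, reaches a state that
is $2N$-good for $s|_{xy}$. These sets decrease as $j$ grows, and they
contain all states that are $2N$-good for $s|_x$. So every state in one
of them reaches a state in each of the others. Moreover, for $j\ge1$,
every state of $E_j(x)$ has a transition, on the letter of $x$, into
the sets $E_{j-1}$ of the children.

Let $\rho$ be a run on $s$ with root state in $F_1$. If
$|x|\equiv d\pmod N$ with $0\le d<N$, give $x$ the outgoing triple
\[
\bigl(\rho(x),\,E_{2N-d}(x),\,E_{N-d}(x)\bigr).
\]
If $|x|$ is a positive multiple of $N$, give $x$ the incoming triple
$(\rho(x),E_N(x),E_0(x))$. This is an accepting regular clocked run.

\subsection{\texorpdfstring{Implication
$\eqref{s:a}\Rightarrow\eqref{s:c}$ in
Theorem~\ref{thm:sig}}{From a clocked run to inseparability}}

We prove the contrapositive in three steps. We space out the ticks, we
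deduce that a state is good, and we turn this state into a tree.

\begin{lem}\label{lem:space}
If some tree has an accepting regular clocked run, then for every $k$,
some tree has an accepting $k$-spaced clocked run.
\end{lem}

\begin{proof}
Let $W$ be the set of triples that are at the root of a $k$-spaced
clocked run for every $k$. Let $D_j$ be the set of root triples of the
tick-free runs on multicontexts of depth at least $j$, in which the
triple of each hole can tick into $W$. We have
$D_0\supseteq D_1\supseteq\cdots$. Moreover, $D_{j+1}$ is the set of
triples having a transition whose children are all in $D_j$. Since
there are at most $N$ triples, $D_j=D_N$ for all $j\ge N$. By plugging
$k$-spaced runs into a multicontext of depth at least $k$, we get
$D_N\subseteq W$.

Consider a regular clocked run. By induction from the leaves up, the
outgoing triple of every node whose depth is a multiple of $N$ is in
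$D_N$, hence in $W$. This applies to the root.
\end{proof}

\begin{lem}\label{lem:good}
If $s$ has an accepting $k$-spaced clocked run, then $s\in L_1$ and
some state of $F_2$ is $k$-good for $s$.
\end{lem}

\begin{proof}
The first components show that $s\in L_1$. We prove, from the leaves
up, that every state $q$ in the component $Y$ of either triple of a
node $x$ is $k$-good for $s|_x$.

Starting from $q$, follow the transitions of $\As$ provided by the
clocked run. On each branch, we stay in $Y$ until a first tick, and
then in $O$ until a second one. The second tick is at distance at least
$k$ from $x$. So we obtain a run on $\tp_k(s|_x)$. Its state at a node
$z\ne x$ belongs to $Y\cup O$, where $(p,Y,O)$ is the incoming triple
of $z$. It therefore reaches a state of $Y$, which is $k$-good for
$s|_z$ by induction.
\end{proof}

\begin{prop}\label{prop:rewind}
Let $k\ge1$ and $\ell=(n+1)k+1$. If $q$ is $\ell$-good for $s$, then
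some tree with state $q$ matches all patterns of size at most $k$ that
$s$ matches.
\end{prop}

Together, the three statements give, for every $k$, trees $s\in L_1$
and $t\in L_2$ such that $t$ matches all patterns of size at most $k$
that $s$ matches. By Fact~\ref{fct:patterns}, there is then no
separator in \sig. It remains to prove the proposition.

\begin{proof}[Proof of Proposition~\ref{prop:rewind}]
Say that $t$ \emph{covers} $s$ if every pattern of size at most $k$
that is matched by a subtree of $s$ is matched by a subtree of $t$. For
$0\le j\le k$, write $s\le_j t$ if $\tp_j(s)=\tp_j(t)$ and $t|_y$
covers $s|_y$ for every node $y$ with $|y|\le j$. We use two
observations.
\begin{enumerate}
\item[(i)] If $s\le_k t$, then $t$ matches all patterns of size at most
  $k$ that $s$ matches.
\item[(ii)] If $s_i\le_k t_i$ for all $i$, then
  $a(s_1,\dots,s_m)\le_k a(t_1,\dots,t_m)$.
\end{enumerate}
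For (i), the part of the pattern above all stars lies at depth less
than $k$, where $s$ and $t$ agree. A topmost star at address $y$ asks
for a match in a subtree of $t|_y$, which is provided by covering. If
the root of the pattern is not a star, this argument does not use
covering at the root. For (ii), only covering at the root has to be
checked. We may delete the stars at the top of the pattern. A match in
a proper subtree is then transferred by hypothesis, and a match at the
root by the preceding remark.

We prove by induction on $s$ that if $q$ is $\ell$-good for $s$, then
$s\le_k t$ for some tree $t$ with state $q$. Let $\theta$ be the run
witnessing that $q$ is $\ell$-good. For $1\le|y|\le\ell$, the state
$\theta(y)$ reaches a state that is $\ell$-good for $s|_y$. By the
induction hypothesis, there is thus a tree $u_y$ that has state
$\theta(y)$ and covers $s|_y$. Let $h(y)\le n$ be the number of states
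that $\theta(y)$ reaches.

\medskip\noindent\emph{Claim. Let $y$ be a node of $s$ with
$1\le|y|\le\ell$, and let $0\le j\le k$. If $|y|+j+k\,h(y)\le\ell$,
then $s|_y\le_j t$ for some tree $t$ with state $\theta(y)$.}
\medskip

We prove the claim by induction on the size of $s|_y$. For $j=0$, take
$u_y$. For $j\ge1$, there are two cases.

Suppose first that some node $z$ at distance $j$ below $y$ satisfies
$\theta(z)\reach\theta(y)$. We build $t$ along a copy of the path from
$y$ to $z$, with the states given by $\theta$. Let $y'$ be a child that
leaves this path, at distance $d\le j$ from $y$. The claim applies to
$y'$ and $j-d$, and we put the resulting tree at $y'$. At $z$, we put a
context leading from $\theta(z)$ to $\theta(y)$, with $u_y$ in its
hole. For each node of the path, the subtree of $t$ contains $u_y$, so
it covers every subtree of $s|_y$. The other nodes within distance $j$
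are handled by the side trees. Hence $s|_y\le_j t$.

Otherwise, let $D$ be the set of nodes $z$ within distance $j$ below
$y$ such that $\theta(z)\reach\theta(y)$. It is connected, it contains
$y$, and its nodes are at distance less than $j$ from $y$. Let
$y'\notin D$ be a child of a node of $D$. Then $|y'|\le|y|+j$ and
$h(y')<h(y)$, so the claim applies to $y'$ and $k$. Copy $D$, with the
states given by $\theta$, and put the resulting trees at these nodes
$y'$. Repeated use of (ii) gives $s|_y\le_k t$, hence $s|_y\le_j t$.
This proves the claim.

By the choice of $\ell$, the claim applies to the children of the root,
with $j=k$. We conclude by (ii) and (i).
\end{proof}

\section{Separation by Dot-Depth One Languages}
\label{sec:bsig}

We now reduce \bsig-separation to polynomially many instances of
\sig-separation.

\subsection{Templates}

For states $p,p'$, let $C(p,p')$ be the set of contexts that have a run
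with $p$ at the root and $p'$ at the hole. Let $C(p,-)$ be the set of
trees with state $p$. A \emph{quadruple} is a tuple
$\gamma=(p,p',q,q')$, where $p,q$ are states, and $p',q'$ are either
both states or both equal to $-$. Its two \emph{sides} are the
languages $C(p,p')$ and $C(q,q')$. It is \emph{inseparable} if its
sides are not \bsig-separable.

Let $\sharp$ be a new unary letter and $S$ a set of quadruples. The set
$\Tem_S(\gamma)$ of \emph{templates} consists of trees over
$A\cup\{\Box,\sharp\}$. They have exactly one $\Box$, or none if
$p'=q'=-$. Moreover, their nodes can be labeled by pairs of states so
that:
\begin{itemize}
\item the root has label $(p,q)$, and the leaf $\Box$ has label
  $(p',q')$;
\item at a letter of $A$, each component follows a transition of $\As$;
\item if a node with letter $\sharp$ has label $(p_1,q_1)$ and its
  child has label $(p_2,q_2)$, then $(p_1,p_2,q_1,q_2)\in S$.
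\end{itemize}
Let $\Phi(S)$ be the set of quadruples $\gamma$ such that neither side
of $\gamma$ is \sig-separable from $\Tem_S(\gamma)$. Separability is
meant here over the alphabet $A\cup\{\Box,\sharp\}$. The map $\Phi$ is
monotone, so it has a greatest fixpoint.

\subsection{Separation Theorem for \texorpdfstring{\bsig}{BSigma1}}

\begin{thm}\label{thm:bsig}
The greatest fixpoint of $\Phi$ is the set of inseparable quadruples.
Consequently, the following conditions are equivalent:
\begin{enumerate}
\item $L_1$ and $L_2$ are \bsig-separable.
\item The greatest fixpoint of $\Phi$ contains no quadruple
  $(p,-,q,-)$ with $p\in F_1$ and $q\in F_2$.
\end{enumerate}
\end{thm}

The consequence holds because $L_i$ is the finite union of the
languages $C(p,-)$ for $p\in F_i$. The first statement is the
conjunction of the next two propositions.

\begin{prop}\label{prop:sound}
If $S\subseteq\Phi(S)$, then every quadruple of $S$ is inseparable.
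\end{prop}

\begin{proof}
We prove the following by induction on $m$. For every $\gamma\in S$ and
every $k$, there is a chain $u_1\preceq_k\cdots\preceq_k u_m$ whose
elements lie alternately in the two sides of $\gamma$, starting with
whichever side we choose. This suffices: when $m$ exceeds the index of
$\approx_k$, two consecutive elements are $\approx_k$-equivalent.

The case $m=0$ is trivial. For the step from $m$ to $m+1$, fix $\gamma$
and $k$. By symmetry, we start with the first side. Let $k'$ be given
by Fact~\ref{fct:patterns}. Consider the trees that, for some $u$ in
the first side, match all patterns of size at most $k'$ that $u$
matches. They form a \sig language containing the first side. Since
$\gamma\in\Phi(S)$, this language contains a template
$\tau\in\Tem_S(\gamma)$. Let $u_0$ be a corresponding element of the
first side.

A pattern matched by $u_0$ does not contain $\sharp$. So when $\tau$
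matches it, all occurrences of $\sharp$ lie in the contexts that
replace stars, and the match persists if we replace them with arbitrary
contexts. Hence $u_0\preceq_k u$ for every tree $u$ obtained from
$\tau$ in this way.

The labeling of $\tau$ gives a quadruple of $S$ to each occurrence of
$\sharp$. By induction, choose for each of them a $\preceq_{k+2}$-chain
of length $m$, starting with the second side. Let $u_j$ be obtained
from $\tau$ by replacing every $\sharp$ with the $j$-th element of its
chain. Then $u_1,\dots,u_m$ lie alternately in the second and first
sides of $\gamma$. Applying Fact~\ref{fct:compose} to one occurrence at
a time, we get $u_0\preceq_k u_1\preceq_k\cdots\preceq_k u_m$.
\end{proof}

\begin{prop}\label{prop:complete}
The set $S$ of inseparable quadruples satisfies $S\subseteq\Phi(S)$.
\end{prop}

\begin{proof}
There are finitely many quadruples. So we can choose $k$ such that a
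quadruple is in $S$ as soon as some $\approx_k$-class meets both of its
sides.

Let $\gamma\in S$. Suppose that one of its sides, say the first, is
separated from $\Tem_S(\gamma)$ by a finite list of patterns. If the
sides consist of contexts, we may assume that every pattern of the list
contains $\Box$. To see this, intersect the separator with the set of
trees containing $\Box$ before applying Fact~\ref{fct:patterns}.

For a pattern $\pi$ of the list and contexts $u_1,\dots,u_m$, consider
the property
\begin{equation}\label{eq:rel}
\text{``the tree is $\pi[v_1,\dots,v_m]$ for some contexts with
$u_j\preceq_k v_j$ for all $j$.''}
\end{equation}
On the two sides of $\gamma$, it is expressed by an existential
sentence. Indeed, we can quantify the nodes of $\pi$ and the positions
of the root and the hole of each $v_j$. The nodes of $v_j$ are then
defined without quantifiers, and $u_j\preceq_k v_j$ is an existential
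property of $v_j$. There are finitely many properties~\eqref{eq:rel},
as $\approx_k$ has finite index. Since $\gamma$ is inseparable, there
are $u$ in the first side and $v$ in the second that agree on all of
them.

We have $u=\pi[u_1,\dots,u_m]$ for some $\pi$ of the list. Using
\eqref{eq:rel}, we get a decomposition of $v$ along $\pi$ whose
contexts are at least as large for $\preceq_k$. From it we get a new
decomposition of $u$ in the same way, and so on. As $\approx_k$ has
finite index, we eventually obtain
\[
u=\pi[u'_1,\dots,u'_m],\qquad v=\pi[v'_1,\dots,v'_m],\qquad
u'_j\approx_k v'_j\ \text{ for all }j .
\]
Let $\tau$ be $\pi$ with its stars replaced by $\sharp$. Take runs
witnessing that $u$ and $v$ are in the two sides of $\gamma$. They
label $\tau$ with pairs of states. By the choice of $k$, the quadruple
at each $\sharp$ is in $S$. So $\tau\in\Tem_S(\gamma)$. But $\tau$
matches $\pi$, which is a contradiction.
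\end{proof}

\section{Complexity}
\label{sec:comp}

The alphabet is part of the input, and arities are written in unary.

\begin{thm}\label{thm:comp}
For tree languages given by nondeterministic automata:
\begin{enumerate}
\item \sig-separability and \bsig-separability are \exptime-complete.
\item \lt-separability is decidable in elementary time, and is
  \exptime-hard.
\end{enumerate}
\end{thm}

A language belongs to a class exactly when the class separates it from
its complement. This gives the following corollary.

\begin{cor}\label{cor:member}
Membership of a regular tree language in \sig, and in \bsig, is
decidable. It is in \exptime for deterministic bottom-up automata.
\end{cor}

\subsection{Upper Bounds}

For \lt, a deterministic bottom-up automaton of elementary size
computes the $\equiv_K$-class of a tree. It stores the $K$-type of the
root and the set of $K$-types seen so far. It remains to test whether
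some class meets both $L_1$ and $L_2$.

For \sig, regular clocked runs are the runs of an automaton whose
states are triples with a counter modulo $N$. This automaton can be
built in exponential time. Condition~\eqref{s:c} of
Theorem~\ref{thm:sig} is an emptiness test for it, which takes time
polynomial in its size.

For \bsig, there are $O(n^4)$ quadruples. Starting from the set of all
of them, we reach the greatest fixpoint of $\Phi$ after $O(n^4)$
iterations. Each iteration makes $O(n^4)$ tests of \sig-separability,
between languages that have automata of polynomial size.

\subsection{Lower Bounds}

Deciding whether tree languages $H_1,\dots,H_m$, given by automata,
have a common element is \exptime-complete~\cite{Sei94}. We reduce this
problem to inseparability. This suffices, as \exptime is closed under
complement.

\begin{lem}\label{lem:norm}
We may assume that there is a number $\kappa\ge1$ with the following
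property: if $H_1,\dots,H_m$ contain trees that all have the same
$\kappa$-type, then they have a common element.
\end{lem}

\begin{proof}
Choose $b$, of polynomial size, such that $2^b$ exceeds the product of
the numbers of states. If there is a common tree, there is one with
fewer than $2^b$ nodes on each branch. Give each letter a second
component $i\in\{1,\dots,b\}$, which the given automata ignore. Add $b$
automata that maintain a binary counter along every branch, starting
from $0$ at the root. The $j$-th one stores bit $j$. If $i>j$, it
requires the value $1$ and sets it to $0$. If $i=j$, it requires $0$
and sets it to $1$. If $i<j$, it keeps the value.

The new instance has a common tree exactly when the old one does. The
counter can be incremented at most $2^b-1$ times. So for $\kappa=2^b$,
a common $\kappa$-type has no hole, and is itself a common tree.
\end{proof}

All letters introduced below are new, and $\bot$ is a leaf letter.

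\mypar{Hardness for \lt.} Let $e$ be unary and $f$ binary, and let
$e^*$ stand for any number of letters $e$. Set
\begin{align*}
L_1&=e^*f\bigl(H_1,\,e^*f(H_2,\,\cdots\,e^*f(H_m,\,e^*\bot)\cdots)\bigr),\\
L_2&=e^*f(H_1,\,e^*\bot).
\end{align*}
Suppose that the $H_i$ have a common tree. Using it at every $f$, and
blocks $e^k$ everywhere, we get $\equiv_k$-equivalent trees in $L_1$
and $L_2$, for any $k$. Conversely, suppose that
$t_1\equiv_{\kappa+1}t_2$ with $t_i\in L_i$. Since $t_2$ has a single
$f$, all nodes of $t_1$ with letter $f$ have the same
$(\kappa+1)$-type. By Lemma~\ref{lem:norm}, the $H_i$ have a common
tree.

\mypar{Hardness for \sig and \bsig.} We use a unary letter $d$, and for
$1\le i\le m$, unary letters $a_i,b_i$ and a binary letter $f_i$. For a
language $H$, an \emph{$H$-comb} is a nonempty product of contexts
$f_i(u,\Box)$ with $u\in H$. These trees $u$ are its \emph{teeth}. Let
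$E_i(H)$ be the set of $H$-combs. Let $D_i$ be the set of trees built
with the letters $a_j,b_j,f_j$, for $j<i$, from the trees $\bot$ and
$d(u)$, for $u\in H_i$. Let $P_0=R_0$ be the set of all trees $d(u)$,
with $u$ over the original alphabet. For $i\ge1$, set
\begin{align*}
P_i&=\bigl(E_i(P_{i-1})\,a_i\,E_i(P_{i-1})\,a_i\,E_i(P_{i-1})\,b_i\bigr)^+\,E_i(P_{i-1})\,\bot,\\
R_i&=\bigl(E_i(R_{i-1})\,a_i\,E_i(D_i)\,b_i\bigr)^+\,E_i(R_{i-1})\,\bot .
\end{align*}
Each level adds a constant number of states to the automata for the
previous level and for $H_i$. So $P_m$ and $R_m$ have automata of
polynomial size. The next two lemmas prove both lower bounds.

\begin{lem}
If the $H_i$ have a common tree $u$, then $P_m$ and $R_m$ are not
\bsig-separable.
\end{lem}

\begin{proof}
We show by induction on $i$ that for every $k$, there are $s\in P_i$
and $t\in R_i$ with $s\approx_k t$, in which $d$ is only applied to
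$u$. For $i=0$, take $d(u)$. For $i\ge1$, take such trees
$s'\approx_{k+2}t'$ for $i-1$. Note that $t'\in D_i$. Let $M=2k+2$, and
set
\begin{align*}
s&=(e^Ma_ie^Ma_ie^Mb_i)^Me^M\bot &&\text{with } e=f_i(s',\Box),\\
t&=(e^Ma_ie^Mb_i)^Me^M\bot &&\text{with } e=f_i(t',\Box).
\end{align*}
Then $s\in P_i$ and $t\in R_i$. To prove $s\approx_k t$, we may replace
$t'$ with $s'$, by Fact~\ref{fct:compose}.

Take $k$ nodes in one of the two trees, and project them to its main
branch. Split the resulting positions into maximal blocks of
consecutive positions. Each block contains at most one symbol other
than $e$. We copy the blocks into the other tree. A block containing
the first or the last position goes to that end. Otherwise, the $j$-th
block goes to a position starting in the $2j$-th repetition. This
preserves the order, and keeps distinct blocks nonadjacent. A node in a
tooth goes to the same node of the corresponding tooth. All atomic
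formulas and their negations are preserved.
\end{proof}

\begin{lem}
If $P_m$ is not \sig-separable from $R_m$, then the $H_i$ have a common
tree.
\end{lem}

\begin{proof}
Say that $s$ \emph{fits} in $t$ if $s\sqsubseteq_{\kappa+1}t'$ for some
subtree $t'$ of $t$. In that case, every subtree of $s$ fits in $t$. By
Lemma~\ref{lem:wqo}, some tree of $P_m$ fits in some tree of $R_m$. We
show by induction on $i$ that if $s\in P_i$ fits in $t\in R_i$, then
$s$ has a subtree $d(u)$ such that each of $H_1,\dots,H_i$ contains a
tree with the same $\kappa$-type as $u$. Lemma~\ref{lem:norm} then
concludes.

The case $i=0$ is trivial. For $i\ge1$, let $x_0,\dots,x_{r+1}$ be a
path in $s$ labeled $a_if_i^{\,r}a_i$, with $r\ge1$. For $0\le j\le r$,
choose a node $y_j$ of $t$ with
$s|_{x_j}\sqsubseteq_{\kappa+1}t|_{y_j}$. Since $\kappa+1\ge2$, the
nodes $x_j,x_{j+1}$ correspond to two consecutive nodes of the main
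branch of $t$, with the same letters. Their teeth, when they have one,
fit in the corresponding teeth of $t$. These teeth of $t$ belong to a
single comb, which we call the comb of $j$.

The comb of $0$ follows a letter $a_i$, so it is one of the
$D_i$-combs. The comb of $r$ precedes a letter $a_i$, so it is one of
the $R_{i-1}$-combs. Hence for some $j$ with $1\le j\le r$, the comb of
$j-1$ is of the first kind and the comb of $j$ is of the second. Let
$s'\in P_{i-1}$ be the tooth at $x_j$. It fits both in a tree of
$R_{i-1}$ and in a tree of $D_i$. The first fact gives, by induction, a
subtree $d(u)$ of $s'$ that is suitable for $H_1,\dots,H_{i-1}$. The
second gives $d(u)\sqsubseteq_{\kappa+1}d(u')$ for some $u'\in H_i$, so
$\tp_\kappa(u)=\tp_\kappa(u')$.
\end{proof}

\section{Conclusion}
\label{sec:conc}

Separation of regular tree languages is decidable for locally testable
languages, for existential first-order logic with child and descendant,
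and for dot-depth one. In the first two cases, one explicit candidate
is a separator whenever any separator exists. In the last two, the
problem is \exptime-complete.

Three questions remain. The first is the exact complexity for \lt. Our
bound $K$ is a tower of exponentials of fixed height, and the lower
bound is only \exptime. The second is whether a transfer theorem as
general as those known for words~\cite{Str85,Ste01,PZ20} holds on
trees. Our proofs depend on the class. For instance, the fillers of
Section~\ref{sec:lt} change the number of occurrences of each rule, so
that argument does not apply to classes that count up to a threshold.
The third concerns unranked trees. There, the child relation becomes
nonlocal in the usual binary encoding, so our results do not transfer
directly.

\begin{thebibliography}{99}

\bibitem{BS09} M.~Benedikt and L.~Segoufin.
Regular tree languages definable in FO and in FO$_{mod}$.
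\emph{ACM Trans. Comput. Log.}, 11(1), 2009.

\bibitem{Boj17} M.~Boja\'nczyk.
It is undecidable if two regular tree languages can be separated by a
deterministic tree-walking automaton. arXiv:1703.04997, 2017.

\bibitem{BSS12} M.~Boja\'nczyk, L.~Segoufin, and H.~Straubing.
Piecewise testable tree languages.
\emph{Log. Methods Comput. Sci.}, 8(3), 2012.

\bibitem{BS73} J.~Brzozowski and I.~Simon.
Characterizations of locally testable events.
\emph{Discrete Math.}, 4:243--271, 1973.

\bibitem{CL10} T.~Colcombet and C.~L\"oding.
Regular cost functions over finite trees. In \emph{LICS}, 2010.

\bibitem{CMM13} W.~Czerwi\'nski, W.~Martens, and T.~Masopust.
Efficient separability of regular languages by subsequences and
suffixes. In \emph{ICALP}, 2013.

\bibitem{FW65} N.~J. Fine and H.~S. Wilf.
Uniqueness theorems for periodic functions.
\emph{Proc. Amer. Math. Soc.}, 16:109--114, 1965.

\bibitem{GS16} J.~Goubault-Larrecq and S.~Schmitz.
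Deciding piecewise testable separability for regular tree languages.
In \emph{ICALP}, LIPIcs 55, pages 97:1--97:15, 2016.

\bibitem{Kna83} R.~Knast.
A semigroup characterization of dot-depth one languages.
\emph{RAIRO Inform. Th\'eor.}, 17(4):321--330, 1983.

\bibitem{Kri82} W.~Krieger.
On the subsystems of topological Markov chains.
\emph{Ergodic Theory Dynam. Systems}, 2:195--202, 1982.

\bibitem{Kru60} J.~B. Kruskal.
Well-quasi-ordering, the tree theorem, and Vazsonyi's conjecture.
\emph{Trans. Amer. Math. Soc.}, 95:210--225, 1960.

\bibitem{McN74} R.~McNaughton.
Algebraic decision procedures for local testability.
\emph{Math. Systems Theory}, 8:60--76, 1974.

\bibitem{MH84} S.~Miyano and T.~Hayashi.
Alternating finite automata on $\omega$-words.
\emph{Theoret. Comput. Sci.}, 32:321--330, 1984.

\bibitem{PvRZ14} T.~Place, L.~van Rooijen, and M.~Zeitoun.
On separation by locally testable and locally threshold testable
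languages. \emph{Log. Methods Comput. Sci.}, 10(3:24), 2014.

\bibitem{PS11} T.~Place and L.~Segoufin.
A decidable characterization of locally testable tree languages.
\emph{Log. Methods Comput. Sci.}, 7(4:03), 2011.

\bibitem{PZ20} T.~Place and M.~Zeitoun.
Adding successor: a transfer theorem for separation and covering.
\emph{ACM Trans. Comput. Log.}, 21(2), 2020.

\bibitem{PZ22} T.~Place and M.~Zeitoun.
A generic polynomial time approach to separation by first-order logic
without quantifier alternation. In \emph{FSTTCS}, 2022.

\bibitem{Sei94} H.~Seidl.
Haskell overloading is DEXPTIME-complete.
\emph{Inform. Process. Lett.}, 52(2):57--60, 1994.

\bibitem{Ste01} B.~Steinberg.
A delay theorem for pointlikes.
\emph{Semigroup Forum}, 63:281--304, 2001.

\bibitem{Str85} H.~Straubing.
Finite semigroup varieties of the form $\mathbf{V}*\mathbf{D}$.
\emph{J. Pure Appl. Algebra}, 36:53--94, 1985.

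\bibitem{Str18} H.~Straubing.
Forest categories. arXiv:1801.04337, 2018.

\bibitem{Tho82} W.~Thomas.
Classifying regular events in symbolic logic.
\emph{J. Comput. System Sci.}, 25:360--376, 1982.

\end{thebibliography}

\end{document}
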